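\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Analytic isolation of newforms on $\mathrm{GL}_N$ of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express averages over newforms on $\GL_N$ in terms of averages over all forms of given level, for every $N$, every level and every nebentypus. Nelson did this for $N=2$ and cubefull level. Our formula is an exponentially convergent series, and we determine exactly when a finite formula exists. We also give the corresponding identity for Fourier coefficients, with no coprimality condition.
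\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $N\geq2$, a unitary Hecke character $\omega$ of $\mathbb Q$, an infinitesimal character for $\GL_N(\mathbb R)$ and an $\mathrm{SO}(N)$-type. Let $\cA(q)$ be the space of cusp forms on $\GL_N(\mathbb Q)\backslash\GL_N(\mathbb A)$ that have these archimedean data and central character $\omega$, and are invariant under the matrices in $\GL_N(\widehat{\mathbb Z})$ with last row congruent to $(0,\dots,0,1)$ modulo $q$. Its dimension is finite. The \emph{newspace} $\cA^*(q)$ is the part that comes from cuspidal representations of conductor exactly $q$. Let $\cB(q)$ and $\cB^*(q)$ be orthonormal bases of these spaces, for an invariant measure independent of $q$. The case $N=2$ includes holomorphic forms of given weight and nebentypus.

The pre-trace and Kuznetsov formulas evaluate sums over $\cB(q)$, whereas arithmetic questions usually concern $\cB^*(q)$. Nelson \cite{Ne} related the two by an identity of reproducing kernels when $N=2$, $\omega=1$ and $q$ is cubefull, and proposed the extension to $\GL_N$ as a problem. We remove all three restrictions.

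For a prime power $p^c\parallel q$ with $c\geq1$, define an operator on $\cA(q)$ by
\[
R_p\varphi(g):=p^{-cN/2}\sum_y e^{2\pi i y_N/p^c}\,\varphi\bigl(g\,k_y\diag(1,\dots,1,p^{-c})\bigr).
\]
Here $y$ runs over the primitive column vectors in $(\mathbb Z/p^c)^N$, the matrix $k_y\in\GL_N(\mathbb Z_p)$ has last column congruent to $y$, and the translation is at the place $p$. For $\ell\mid q^\infty$, put $R_\ell:=\prod_pR_p^{\ord_p\ell}$.

\begin{theorem}\label{thm:global}
For all $N$, $\omega$, $q$ and all $g_1,g_2\in\GL_N(\mathbb A)$,
\begin{equation}\label{eq:global}
\sum_{\varphi\in\cB^*(q)}\varphi(g_1)\overline{\varphi(g_2)}
=\sum_{d\mid q}\mu(d)\prod_{\substack{p\mid d\\ p^2\nmid q}}(1-p^{-N})
\sum_{\ell\mid d^\infty}\ \sum_{\varphi\in\cB(q/d)}R_\ell\varphi(g_1)\overline{R_\ell\varphi(g_2)}.
\end{equation}
The series converges absolutely. Its terms satisfy $\|R_\ell\varphi\|\ll_{N,\varepsilon}d^{O_N(1)}\ell^{-1/(N^2+1)+\varepsilon}$.
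\end{theorem}

In Nelson's setting only $\ell\mid d$ contributes, and \eqref{eq:global} reduces to his identity (Remark \ref{rem:nelson}). As in \cite{Ne}, one may pair \eqref{eq:global} with any sesquilinear form, for instance to study Hecke-twisted moments of $\langle\Psi\varphi,\varphi\rangle$ over newforms.

One might hope that the series can be replaced by a finite sum, in every rank, once the level is deep enough. This holds for $\GL_3$ and fails from $\GL_4$ on.

\begin{theorem}\label{thm:globalfinite}
Let $p^c\parallel q$ with $c\geq1$, and suppose that $\omega_p$ has conductor $p^a$ with $a\leq c$. Some integrable function on $\GL_N(\mathbb Q_p)$ acts as the projector onto newvectors of conductor $p^c$, in all tempered representations with central character $\omega_p$, if and only if
\[
c=a,\qquad\text{or}\quad N=2\text{ and }c\geq2,\qquad\text{or}\quad N=3\text{ and }c\geq\max(3,a+2).
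\]
In these cases the sum over powers of $p$ in \eqref{eq:global} may be replaced by an explicitly weighted sum over $1,p,\dots,p^{2N-1}$.
\end{theorem}

For trivial $\omega$ we thus obtain finite formulas on $\GL_2$ at squarefull level and on $\GL_3$ at cubefull level. In the remaining cases the only obstruction comes from Steinberg factors. For all $N$ and $c$ we construct a compactly supported projector onto the newvectors that have no such factor (Theorem \ref{thm:stable}).

For use with the Kuznetsov formula, one wants an identity involving only Fourier coefficients. Let $W_\varphi$ be the Whittaker function of $\varphi$, and fix $g_1,g_2\in\GL_N(\mathbb A)$ with trivial components at $p$. For $\varphi\in\cA(p^b)$ and a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_N\geq0)$, put
\[
\rho_b(\lambda;\varphi,g):=p^{\sum_i(N/2-i)\lambda_i}\,W_\varphi\bigl(\diag(p^{\lambda_1},\dots,p^{\lambda_N})_p\,g\bigr)
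\]
if $b=0$ or $\lambda_N=0$, and $\rho_b(\lambda;\varphi,g):=0$ otherwise. Extend $\rho_b$ to $\lambda\in\mathbb Z^N$ by the usual rule for Schur functions: it is alternating in the \emph{shifted entries} $\lambda_i+N-i$, and vanishes if one of them is negative. Set
\[
\Delta_b(\lambda,\lambda'):=\sum_{\varphi\in\cB(p^b)}\rho_b(\lambda;\varphi,g_1)\overline{\rho_b(\lambda';\varphi,g_2)},
\]
and define $\Delta_b^*$ in the same way using $\cB^*(p^b)$. Put $\kappa_0:=1-p^{-N}$ and $\kappa_b:=1$ for $b\geq1$.

\begin{theorem}\label{thm:fourier}
Let $c\geq1$. Let $\lambda,\lambda'$ be partitions, the longer of which has $l\leq N-1$ nonzero parts. Then
\begin{equation}\label{eq:fourier}
\Delta_c^*(\lambda,\lambda')=\sum_{j=0}^{\min(c,N-l)}(-1)^j\kappa_{c-j}
\sum_{\substack{\nu\in\mathbb Z^j\\ \nu_1\geq\dots\geq\nu_j}}\Delta_{c-j}\bigl((\nu,\lambda),(\nu,\lambda')\bigr),
\end{equation}
where $(\nu,\lambda):=(\nu_1,\dots,\nu_j,\lambda_1,\dots,\lambda_{N-j})$. The sums converge absolutely. For a general level, the newforms are isolated by applying this operation at each of its prime divisors.
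\end{theorem}

On $\GL_2$, Petersson formulas for newforms go back to Iwaniec--Luo--Sarnak \cite{ILS}. For indices coprime to the level they are known for every level \cite{BBDDM} and nebentypus \cite[Thm.~3.1]{Pe}. For arbitrary indices they were obtained at squarefree level in \cite{PY} (see also \cite{Yo}) and at cubefull level in \cite{Ne}. Hu--Petrow--Young \cite{HPY} treat families on $\mathrm{PGL}_2$ with prescribed local components. In higher rank, Reeder's theory of oldforms \cite{Re} has been used to build test functions whose \emph{traces} detect the conductor \cite{Bi,DG}. A vanishing trace does not imply that oldforms are annihilated, so those results do not yield identities such as \eqref{eq:global} or \eqref{eq:fourier}. We know of no earlier identity of either kind at general level for $N\geq3$.

The operator $R_p$ is a substitute for the Atkin--Lehner involution, and acts on newforms by a local root number. That the root number is an explicit Hecke eigenvalue of the newvector is due to Kondo--Yasuda \cite{KY}. The Schwartz function in \S\ref{sec:GJ} is essentially the one used for newvectors by Humphries \cite{Hu}. Our point is that $R_p$ is a contraction whose powers tend to zero on oldforms, and whose failure to be unitary is measured exactly by the projector onto level $q/p$. Formula \eqref{eq:global} is the resulting expansion of Wold type.

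We treat prime level on $\GL_2$ in \S\ref{sec:basic}. The local results, valid over any non-archimedean local field, are stated in \S\S\ref{sec:main}--\ref{sec:generic}, and Theorems \ref{thm:global} and \ref{thm:globalfinite} are deduced from them in \S\ref{sec:deduce}. Their proofs occupy \S\S\ref{sec:reduce}--\ref{sec:finite}. Theorem \ref{thm:fourier} is proved in \S\ref{sec:fourier}.

\section{The proof in a basic case}\label{sec:basic}

Let $N=2$, $\omega=1$ and $q=p^c$. Let $E$ be the orthogonal projector from $\cA(p^c)$ onto $\cA(p^{c-1})$, and let $w$ be the Atkin--Lehner involution. Averaging the definition of $R_p$ over scalar matrices replaces the exponential by a Ramanujan sum and gives
\[
R_p=(1-(1+p^{-1})E)\,w\quad(c=1),\qquad R_p=(1-E)\,w\quad(c\geq2).
\]
Take $c=1$. Writing $\dagger$ for adjoints, we have $R_pR_p^\dagger=1-(1-p^{-2})E$, and so
\[
R_p^kR_p^{\dagger k}=1-(1-p^{-2})\sum_{0\leq j<k}R_p^jER_p^{\dagger j}.
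\]
Thus \eqref{eq:global} says that the left side tends to the projector onto $\cA^*(p)$. On the newspace $R_p=w$ is unitary. The oldspace is a sum of planes with basis $\varphi,w\varphi$, where $\varphi$ is a Hecke eigenform of level one. If $\lambda$ is its normalized $p$th eigenvalue, then $Ew\varphi=\lambda(p^{1/2}+p^{-1/2})^{-1}\varphi$. Hence
\[
R_p\varphi=w\varphi-p^{-1/2}\lambda\varphi,\qquad R_pw\varphi=-p^{-1}\varphi.
\]
The characteristic polynomial on this plane is $X^2+p^{-1/2}\lambda X+p^{-1}$. Since $\lambda$ is real and $|\lambda|<p^{1/2}+p^{-1/2}$, its roots lie in the open unit disc. So $R_p^k\to0$ on the oldspace, which proves \eqref{eq:global} in this case.

\begin{remark}\label{rem:nelson}
For $c\geq3$, Nelson shows that $E$ commutes with $E':=wEw$. Then $R_pER_p^\dagger=E'-EE'$ and $R_p^2E=0$. Our series becomes $1-E-E'+EE'$, which is his projector.
\end{remark}

\section{Statement of the main local results}\label{sec:main}

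Let $F$ be a non-archimedean local field, with integers $\oo$, maximal ideal $\pp=\varpi\oo$ and an additive character $\psi$ of conductor $\oo$. From now on, except in \S\ref{sec:deduce}, $q$ denotes $\#\oo/\pp$. Put
\[
n:=N-1,\qquad G:=\GL_N(F),\qquad K:=\GL_N(\oo),\qquad \eta:=(0,\dots,0,1),
\]
and give $K$ volume one. Let $\cH:=C_c^\infty(G)$, with convolution and the involution $f^\dagger(g):=\overline{f(g^{-1})}$. We use the same symbol for an element of $\cH$ and the operator it defines.

For $b\geq0$, let $K_b:=\{k\in K:\eta k\equiv\eta\bmod\pp^b\}$, let $e_b\in\cH$ be its idempotent, and write $\pi[b]:=\pi^{K_b}$. With $\kappa_0:=1-q^{-N}$ and $\kappa_b:=1$ for $b\geq1$, we have
\begin{equation}\label{eq:index}
\kappa_b\,[K:K_b]=(1-q^{-N})q^{bN}.
\end{equation}
Fix $c\geq1$, put $t:=\diag(1,\dots,1,\varpi^{-c})$, and define $R\in\cH$ by
\[
\pi(R):=(1-q^{-N})q^{cN/2}\int_K\psi(\varpi^{-c}k_{NN})\,\pi(kt)\,dk.
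\]
Since $tK_ct^{-1}$ is the transpose of $K_c$, we have $R=e_cRe_c$. For $F=\mathbb Q_p$ and suitable $\psi$, this is the operator $R_p$.

For a unitary representation $\pi$ of $G$, let $\pi^\flat$ be the closed subrepresentation generated by $\pi[c-1]$. The \emph{newspace} $\pi[c]^\sharp$ consists of the vectors in $\pi[c]$ orthogonal to $\pi^\flat$.

\begin{theorem}\label{thm:main}
In every unitary representation $\pi$ of $G$, the series
\[
e_c^*:=e_c-\kappa_{c-1}\sum_{j\geq0}R^j\,e_{c-1}\,R^{\dagger j}=\lim_{k\to\infty}R^kR^{\dagger k}
\]
converges strongly to the orthogonal projector onto $\pi[c]^\sharp$.
\end{theorem}

No irreducibility or genericity is assumed, so the theorem applies to the whole automorphic spectrum. The partial sums are compactly supported majorants of the projector.

Let $c(\omega)$ denote the conductor exponent of a character $\omega$ of $F^\times$, and put
\[
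B(X)=\sum_{k=0}^NB_kX^k:=\prod_{i=1}^N\frac{1-q^iX}{1-q^i}.
\]

\begin{theorem}\label{thm:finite}
Let $\omega$ be unitary with $c(\omega)\leq c$. The following are equivalent.
\begin{enumerate}
\item[(i)] $c=c(\omega)$; or $N=2$ and $c\geq2$; or $N=3$ and $c\geq\max(3,c(\omega)+2)$.
\item[(ii)] $e_c^*=\sum_{k=0}^NB_k\,R^{N+k}R^{\dagger(N+k)}$ in every unitary representation with central character $\omega$.
\item[(iii)] Some $f\in L^1(G)$ acts as $e_c^*$ in every irreducible tempered representation with central character $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
The last remark of \cite[\S4]{Ne} extends the four-term projector to ramified $\omega$. The case $c=c(\omega)+1$ has to be excluded there: on the principal series induced from $(\omega,1)$, that operator has eigenvalues $\pm q^{-1/2}$. Part (ii) covers this case.
\end{remark}

\section{Interpretation for irreducible representations}\label{sec:generic}

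Let $\pi$ be irreducible and admissible. With $x:=q^{1/2-s}$, write its standard local factors as
\[
L(s,\pi)^{-1}=h(x)=\prod_{i=1}^r(1-a_ix),\qquad \varepsilon(s,\pi,\overline\psi)=\varepsilon\,x^{c(\pi)},
\]
where $r\leq N$ and $a_i\neq0$. Put $m:=c-c(\pi)$.

\begin{proposition}\label{prop:spectrum}
Suppose $\pi[c]\neq0$. Then $m\geq0$ and $r\leq m+n$. If $m=0$, then $R^\dagger$ acts on $\pi[c]$ by $\varepsilon$. If $m\geq1$, then it is annihilated there by the polynomial
\[
X^N\prod_{\substack{J\subseteq\{1,\dots,r\}\\ \#J=m}}\Bigl(X-\varepsilon\prod_{i\in J}(-a_i)\Bigr).
\]
\end{proposition}

Now let $\pi$ be generic and unitary. Then $|\varepsilon|=1$, and $\pi[b]\neq0$ exactly when $b\geq c(\pi)$ \cite{JPSS81,Ja}. By \cite{Ta}, $\pi$ is induced from essentially square-integrable representations. The $a_i$ correspond to the inducing factors of the form $\St_d|\det|^z$, where $\St_d$ is the Steinberg representation of $\GL_d(F)$ and $d\geq1$. Such a factor has conductor exponent $d-1$ and gives $a_i=q^{-z-d/2}$. One has $|\operatorname{Re}z|<1/2$, and the multiset of pairs $(d,z)$ is stable under $z\mapsto-\bar z$. Therefore
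\begin{equation}\label{eq:u}
|a_i|<1,\qquad\prod_i|a_i|^2=q^{-u},\qquad r\leq u\leq N,
\end{equation}
where $u$ is the sum of these $d$. We call $\pi$ \emph{special} if $u>r$, that is, if some $d$ is at least $2$.

\begin{corollary}\label{cor:rate}
Let $\pi$ be generic and unitary, with $m\geq1$ and all $|a_i|\leq\vartheta$, where $0<\vartheta<1$. Put $D:=N+2^N$. Then $\|\pi(R)^k\|\leq(2k+1)^D\vartheta^{k-D}$ for all $k\geq0$. If $m>r$, then $\pi(R)^N=0$.
\end{corollary}

\begin{proof}
The last assertion is immediate from Proposition \ref{prop:spectrum}. That proposition also shows that $R^\dagger$ is annihilated on $\pi[c]$ by a polynomial $\prod_{i\leq D}(X-z_i)$ with all $|z_i|\leq\vartheta$. Newton interpolation gives
\[
R^{\dagger k}=\sum_{j<D}\mathsf h_{k-j}(z_1,\dots,z_{j+1})\prod_{i\leq j}(R^\dagger-z_i),
\]
where $\mathsf h$ denotes complete symmetric polynomials. The $j$th coefficient is at most $\binom kj\vartheta^{k-j}$ in modulus. Each factor $R^\dagger-z_i$ has norm at most $2$, by Lemma \ref{lem:defect} below.
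\end{proof}

\begin{theorem}\label{thm:stable}
Let $N\geq2$ and $c\geq1$ be arbitrary.
\begin{enumerate}
\item[(a)] The element $e_c^\circ\in\cH$ defined in \eqref{eq:stable} acts on a generic irreducible unitary $\pi$ as $e_c^*$ if $\pi$ is not special, and as zero if $\pi$ is special.
\item[(b)] Suppose $f\in L^1(G)$ annihilates all irreducible tempered $\pi$ with central character $\omega$ and $c(\pi)<c$. Then it annihilates all special tempered $\pi$ with central character $\omega$ and $c(\pi)=c$.
\end{enumerate}
\end{theorem}

\section{Deduction of Theorems \ref{thm:global} and \ref{thm:globalfinite}}\label{sec:deduce}

Local components of cuspidal representations are generic and unitary. By Theorem \ref{thm:main}, the projector from $\cA(q)$ onto $\cA^*(q)$ is therefore the product over $p^c\parallel q$ of the operators $e_c^*$ at $p$. Operators at different primes commute, so this product equals
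\[
\sum_{d\mid q}\mu(d)\prod_{p\mid d,\ p^2\nmid q}(1-p^{-N})\sum_{\ell\mid d^\infty}R_\ell E_{q/d}R_\ell^\dagger,
\]
where $E_{q/d}$ is the projector onto $\cA(q/d)$. Passing to kernels gives \eqref{eq:global}.

The bound of Luo--Rudnick--Sarnak, extended to ramified places in \cite[Prop.~3.3]{MS}, says that $|a_i|\leq p^{-1/(N^2+1)}$. Every representation contributing to $\cA(q/d)$ has $m\geq1$ at each $p\mid d$. Corollary \ref{cor:rate} now gives the estimate for $\|R_\ell\varphi\|$. Absolute convergence follows, because $\cA(q)$ is finite-dimensional.

Theorem \ref{thm:globalfinite} follows from Theorem \ref{thm:finite} and \eqref{eq:telescope} below. The weight attached to $p^j$ is $\sum_{k>j-N}B_k$.

\section{Reduction to a bound for the spectral radius}\label{sec:reduce}

\begin{lemma}\label{lem:defect}
$RR^\dagger=e_c-\kappa_{c-1}e_{c-1}$. In particular, $R$ and $R^\dagger$ are contractions in every unitary representation.
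\end{lemma}

\begin{proof}
Let $\phi(k):=\psi(\varpi^{-c}k_{NN})$ on $K$, so that $RR^\dagger=(1-q^{-N})^2q^{cN}\phi*\phi^\dagger$. The last column $y$ of $k\in K$ is equidistributed among the $(1-q^{-N})q^{cN}$ primitive vectors modulo $\pp^c$. Hence, for $g\in K$,
\begin{align*}
RR^\dagger(g)&=(1-q^{-N})\sum_{y\text{ primitive}}\psi\bigl(\varpi^{-c}(\eta g-\eta)y\bigr)\\
&=(1-q^{-N})\bigl(q^{cN}1_{K_c}(g)-q^{(c-1)N}1_{K_{c-1}}(g)\bigr).
\end{align*}
Now apply \eqref{eq:index}.
\end{proof}

By induction on $k\geq1$, we obtain
\begin{equation}\label{eq:telescope}
R^kR^{\dagger k}=e_c-\kappa_{c-1}\sum_{0\leq j<k}R^je_{c-1}R^{\dagger j}.
\end{equation}

\begin{lemma}\label{lem:radius}
If $\pi$ is irreducible and unitary and $\pi[c-1]\neq0$, then all eigenvalues of $R^\dagger$ on $\pi[c]$ have modulus less than $1$.
\end{lemma}

For generic $\pi$ this follows from Proposition \ref{prop:spectrum} and \eqref{eq:u}. The general case is proved in \S\ref{sec:mirabolic}.

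Granting the lemma, we prove Theorem \ref{thm:main}. On the orthogonal complement of $\pi^\flat$ we have $e_{c-1}=0$, so \eqref{eq:telescope} equals $e_c$ there. It remains to show that $R^{\dagger k}\to0$ strongly on $\pi^\flat$. As $R^\dagger$ is a contraction, it suffices to treat the subrepresentation generated by a single $v\in\pi[c-1]$. Write that as a direct integral of irreducible unitary representations $\pi_\xi$. Since $v$ is cyclic, its component in $\pi_\xi[c-1]$ is nonzero for almost all $\xi$. Each $\pi_\xi[c]$ is finite-dimensional, so Lemma \ref{lem:radius} gives $\|\pi_\xi(R^\dagger)^k\|\to0$ almost everywhere. Dominated convergence completes the proof.

\section{Proof of Proposition \ref{prop:spectrum}}\label{sec:GJ}

\subsection*{Hecke operators}
Let $P\subset G$ be the mirabolic subgroup, consisting of the matrices $\left(\begin{smallmatrix}A&\beta\\0&1\end{smallmatrix}\right)$ with $A\in\GL_n(F)$ and $\beta\in F^n$. Put $P_0:=P\cap K$ and $P^+:=P\cap M_N(\oo)$. Write $[g]$ for the point mass at $g$, and $e_P$ for the probability Haar measure of $P_0$. For $f$ in the spherical Hecke algebra of $\GL_n(F)$ supported on integral matrices, define a measure on $P$ by
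\[
U(f):=\sum_{g=\left(\begin{smallmatrix}A&\beta\\0&1\end{smallmatrix}\right)\in P^+/P_0}f(A)\,[g]\,e_P.
\]
The cosets correspond to the affine lattices $\beta+A\oo^n\subseteq\oo^n$. The affine lattices between $\beta+L$ and $\oo^n$ correspond bijectively to the lattices between $L$ and $\oo^n$. Hence $U$ is an algebra homomorphism.

Let $T_i$ be the characteristic function of the double coset of $\diag(\varpi1_i,1_{n-i})$, and put
\[
U_i:=q^{i(i-1)/2-iN/2}\,U(T_i),\qquad H(x):=\sum_{i=0}^n(-1)^iU_ix^i.
\]
The $U_i$ commute. Tamagawa's identity \cite[Thm.~3.21]{Sh} states that $\sum_i(-1)^iq^{i(i-1)/2}T_iX^i$ is inverse to the generating series of all integral double cosets, graded by $\ord\det$. Applying $U$ gives
\begin{equation}\label{eq:tamagawa}
Z(x)H(x)=e_P,\qquad Z(x):=\sum_{g\in P^+/P_0}|\det g|^{N/2}x^{\ord\det g}\,[g]\,e_P.
\end{equation}

Let $Y:=\{g\in M_N(\oo):\eta g\equiv\eta\bmod\pp^c\}$. Since $c\geq1$, each element of $Y$ has the same last row as some element of $K_c$. Thus $P^+/P_0\to(Y\cap G)/K_c$ is a bijection. Moreover $f(A)$ depends only on the isomorphism class of $\oo^n/A\oo^n\cong\oo^N/g\oo^N$, so it extends to a bi-$K_c$-invariant function on $Y\cap G$. It follows that the $U_i$ preserve $\pi[c]$. Let $\cU\subseteq\operatorname{End}(\pi[c])$ be the commutative unital algebra that they generate.

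\subsection*{The functional equation}
Put $\Phi:=[K:K_c]1_Y$. By the bijection above, on $\pi[c]$ we have
\[
Z(x)=\int_G\Phi(g)\,|\det g|^{s+(N-1)/2}\,\pi(g)\,dg.
\]
The Fourier transform of $\Phi$ with respect to $\overline\psi(\operatorname{tr}gg')$ is
\[
\widehat\Phi(g)=(1-q^{-N})\,\overline\psi(g_{NN})\,1_{M_N(\oo)t}(g).
\]
On its support $\ord\det g\geq-c$, with equality exactly on $Kt$. Therefore
\begin{equation}\label{eq:dual}
\widehat Z(x):=\int_G\widehat\Phi(g)\,|\det g|^{1-s+(N-1)/2}\,\pi(g^{-1})\,dg=\sum_{j\geq0}\widehat Z_j\,x^{c-j},\qquad\widehat Z_0=R^\dagger,
\end{equation}
where the $\widehat Z_j\in e_c\cH e_c$ do not depend on $\pi$.

Let $\tilde h$ be the analogue of $h$ for the contragredient of $\pi$. By Godement--Jacquet \cite[Thm.~3.3]{GJ}, $Q(x):=h(x)Z(x)$ is a Laurent polynomial and
\begin{equation}\label{eq:FE}
\tilde h(1/x)\,\widehat Z(x)=\varepsilon\,x^{c(\pi)}Q(x).
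\end{equation}
By \eqref{eq:tamagawa}, we have $Q\in\cU[x]$, $Q(0)=1$ and $QH=h$. The left side of \eqref{eq:FE} is $x^c(R^\dagger+O(1/x))$. Hence $m\geq0$, $\deg Q\leq m$ and
\begin{equation}\label{eq:top}
R^\dagger=\varepsilon\,Q_m\in\cU,
\end{equation}
where $Q_m$ is the coefficient of $x^m$. This settles the case $m=0$.

\subsection*{An exterior power}
The polynomials $Q^\vee(y):=y^mQ(1/y)$ and $y^nH(1/y)$ are monic, and their product is
\[
h^\vee(y):=y^{m+n-r}\prod_i(y-a_i).
\]
In particular $r\leq m+n$. Suppose $m\geq1$. We use the standard link between factorizations and exterior powers (compare \cite{LT}).

Let $E:=\mathbb C[y]/(h^\vee)$. The $\cU$-module $\cU[y]/(Q^\vee)$ is free of rank $m$ and is a quotient of $\cU\otimes E$. Multiplication by $-y$ on it has determinant $Q^\vee(0)=Q_m$. Taking $m$th exterior powers, we get a surjection $\cU\otimes\bigwedge^mE\to\cU$ that intertwines $\bigwedge^m(-y)$ with $Q_m$. So every complex polynomial that annihilates $\bigwedge^m(-y)$ annihilates $Q_m$.

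Write $E=E_0\oplus E_1$, where $E_0=\mathbb C[y]/(y^{m+n-r})$ and $y$ has eigenvalues $a_1,\dots,a_r$ on $E_1$. The summand $\bigwedge^mE_1$ is annihilated by $\prod_{\#J=m}(X-\prod_{i\in J}(-a_i))$. Any other nonzero summand $\bigwedge^jE_0\otimes\bigwedge^{m-j}E_1$ has $j\geq\max(1,m-r)$. The rank of $y^N$ on $E_0$ is $\max(0,m-r-1)<j$, so this summand is annihilated by $X^N$. With \eqref{eq:top}, this proves the proposition.

\section{Non-generic representations}\label{sec:mirabolic}

\begin{lemma}\label{lem:span}
For $g\in P$, the measure $e_P[g]e_P$ is a finite linear combination of products $V^\dagger V'$, where $V,V'$ are monomials in $U_1,\dots,U_n$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset\GL_n(F)$ be the upper unitriangular group, and let $\eta':=(0,\dots,0,1)\in F^n$. Let $\tau$ be the unitary representation of $P$ on $L^2(\mathcal N\backslash\GL_n(F),\psi)$ given by
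\[
\tau\left(\begin{smallmatrix}A&\beta\\0&1\end{smallmatrix}\right)w(y)=\psi(\eta'y\beta)\,w(yA).
\]
The regular representation of $P$ is a multiple of $\tau$. This follows by induction on $N$ from Fourier analysis on $F^n$, since $P$ permutes the nontrivial characters of $F^n$ transitively. So it suffices to prove the assertion in $\tau$.

For $a\in\mathbb C^n$ with $0<|a_i|<1$, let $W_a$ be the spherical Whittaker function on $\GL_n(F)$ with Satake parameter $a$. By Shintani \cite{Shi}, $W_a(\varpi^\lambda)=\delta^{1/2}(\varpi^\lambda)s_\lambda(a)$ for dominant $\lambda$, and $W_a(\varpi^\lambda)=0$ otherwise. Here $\delta$ is the modulus character of the Borel subgroup and $s_\lambda$ is the Schur function. Put $w_a(y):=W_a(y)1_{\oo^n}(\eta'y)$.

The space $\tau^{P_0}$ has an orthonormal basis indexed by partitions with at most $n$ parts, in which $w_a$ has coordinates $s_\lambda(a)$. So the $w_a$ span a dense subspace, and Cauchy's identity gives $\langle w_a,w_{\bar b}\rangle=\prod_{i,j}(1-a_ib_j)^{-1}$. On this space $U_i$ acts as $q^{-i(n-i)/2}T_i$ followed by multiplication by $1_{\oo^n}(\eta'y)$. If $\eta'y$ and $A$ are integral, so is $\eta'yA$. Hence
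\begin{equation}\label{eq:eigen}
U_iw_a=s_{(1^i)}(a)\,w_a.
\end{equation}

Let $g=\left(\begin{smallmatrix}A&\beta\\0&1\end{smallmatrix}\right)$ and $\Phi'(z):=\psi(z\beta)1_{\oo^n}(z)1_{\oo^n}(zA)$. Then $\langle\tau(g)w_a,w_{\bar b}\rangle$ is the absolutely convergent value at $X=1$ of the Rankin--Selberg integral
\[
I(X):=\int_{\mathcal N\backslash\GL_n(F)}W_a(yA)\overline{W_{\bar b}(y)}\,\Phi'(\eta'y)\,X^{\ord\det y}\,dy.
\]
Each coefficient of this power series is a finite linear combination of products $s_\lambda(a)s_{\lambda'}(b)$, with $\lambda,\lambda'$ partitions. Write
\[
I(X)\prod_{i,j}(1-a_ib_jX)=\sum_kC_k(a,b)X^k.
\]
The $C_k$ are polynomials, symmetric in $a$ and in $b$. When the principal series with parameters $a$ and $b$ are irreducible, the product is the inverse of their Rankin--Selberg $L$-factor. In that case only finitely many $C_k(a,b)$ are nonzero, by \cite[Thm.~2.7]{JPSS83}. We may choose such a point $(a,b)$ outside the zero sets of all the nonzero $C_k$, as these are countably many. Thus only finitely many $C_k$ are nonzero polynomials.

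We conclude that $\langle\tau(g)w_a,w_{\bar b}\rangle=C(a,b)\langle w_a,w_{\bar b}\rangle$ for a polynomial $C$ symmetric in $a$ and in $b$. Express $C$ through elementary symmetric polynomials, and use \eqref{eq:eigen} and density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:radius}]
Write $\pi[c]=\mathcal V_1\oplus\mathcal V_2$, where $\mathcal V_1$ is the sum of the generalized eigenspaces of $R^\dagger$ for eigenvalues of modulus one and $\mathcal V_2$ is the sum of the others. Since $R^\dagger$ is a contraction, this decomposition is orthogonal and $R^\dagger$ is unitary on $\mathcal V_1$. By Lemma \ref{lem:defect} and the hypothesis $\pi[c-1]\neq0$, we have $\mathcal V_2\neq0$.

Both summands are $\cU$-stable by \eqref{eq:top}. Lemma \ref{lem:span} therefore gives $\pi(P)\mathcal V_1\perp\mathcal V_2$. By Bernstein's theorem \cite{Be}, an irreducible unitary representation of $G$ remains irreducible on $P$. Hence $\mathcal V_1=0$.
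\end{proof}

\section{Finite formulas}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
(a) Define $\gamma_j\in e_c\cH e_c$ by $\widehat Z(x)H(x)e_c=\sum_{j\geq0}\gamma_jx^{c+n-j}$. Put $y_j:=q^{n-j}\gamma_j\gamma_j^\dagger$ and, in the unital algebra $e_c\cH e_c$,
\begin{equation}\label{eq:stable}
e_c^\circ:=\sum_{j=0}^ny_jB(y_j)\prod_{0\leq i<j}\ \prod_{k=0}^N(e_c-q^ky_i).
\end{equation}
Let $\pi$ be generic and unitary with $\pi[c]\neq0$. By \eqref{eq:FE} and $QH=h$, the series $\widehat Z(x)H(x)$ acts on $\pi[c]$ as the scalar $\varepsilon x^{c(\pi)}h(x)/\tilde h(1/x)$. Put $j_0:=m+n-r$. By \eqref{eq:u}, we have $y_j=0$ for $j<j_0$ and $y_{j_0}=q^{-(m+u-r)}$.

If $j_0>n$, then $m\geq1$ and \eqref{eq:stable} vanishes. Otherwise $0\leq m+u-r\leq N$, so only the term $j=j_0$ can survive. It equals $1$ if $m=0$ and $u=r$, and $0$ otherwise.

(b) Write $\pi=(\xi\St_d)\times\sigma$, where $d\geq2$, $\xi$ is an unramified unitary character and $\sigma$ is tempered (absent if $d=N$). Let $J_z$ be the unnormalized induction to $\GL_d(F)$ of the $z$th power of the modulus character of its Borel subgroup. Put $I_z:=(\xi J_z)\times\sigma$; it has central character $\omega$. For $\operatorname{Re}z=1/2$, it is irreducible and tempered of conductor exponent $c-d+1<c$. Also $\pi$ is a quotient of $I_0$.

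Realize all the $I_z$ on one space of smooth $\sigma$-valued functions on $K$. Let $\delta_1$ and $\delta_2$ be the modulus characters of the parabolic subgroups of types $(d,N-d)$ and $(1,\dots,1,N-d)$, extended to right $K$-invariant functions on $G$. Then $\int_K\delta_i(kg)\,dk=1$. For $0\leq\operatorname{Re}z\leq1/2$, H\"older's inequality gives
\[
|\langle I_z(g)\phi,\phi'\rangle|\leq\|\phi\|_\infty\|\phi'\|_\infty\int_K\delta_1(kg)^{1/2-\operatorname{Re}z}\delta_2(kg)^{\operatorname{Re}z}\,dk\leq\|\phi\|_\infty\|\phi'\|_\infty.
\]
So $\int_Gf(g)\langle I_z(g)\phi,\phi'\rangle\,dg$ is continuous on this strip and holomorphic in its interior. It vanishes on the line $\operatorname{Re}z=1/2$, hence everywhere by the reflection principle. Every smooth matrix coefficient of $\pi$ is one of $I_0$, so $\pi(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(i)$\Rightarrow$(ii). Let $e'$ be the finite sum in (ii). Since $B(1)=1$, \eqref{eq:telescope} shows that $e'=e_c$ on the orthogonal complement of $\pi^\flat$. It remains to prove that $e'[g]e_{c-1}$ acts as zero for every $g\in G$. By the Plancherel theorem with central character $\omega$, it suffices to check this on irreducible tempered $\pi$, and we may assume $m\geq1$.

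We claim that $m\geq r$. If $c=c(\omega)$ there is no such $\pi$, since $c(\pi)\geq c(\omega)$. Otherwise $N\leq3$, and $1\leq m<r$ leaves three possibilities:
\begin{itemize}
\item $r=N$, so that $\pi$ is unramified and $c\leq N-1$;
\item $N=3$, $m=1$, and $\pi$ is induced from two unramified characters and a ramified one, so that $c=c(\omega)+1$;
\item $N=3$, $m=1$, and $\pi$ is induced from an unramified character and an unramified twist of $\St_2$, so that $c=2$.
\end{itemize}
All are excluded by (i). If $m>r$, then $R^{\dagger N}=0$ on $\pi$. If $m=r$, then Proposition \ref{prop:spectrum} and \eqref{eq:u} give $R^{\dagger(N+1)}=zR^{\dagger N}$ with $|z|^2=q^{-u}$ and $1\leq u\leq N$. Hence $e'=B(q^{-u})R^NR^{\dagger N}=0$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose (i) fails, so that $c>c(\omega)$. By Theorem \ref{thm:stable}(b), it suffices to find a special tempered representation with central character $\omega$ and conductor exponent $c$.

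If $c(\omega)=0$ and $c=N-1$, take an unramified twist of $\St_N$. If $c-c(\omega)\leq N-2$, take $\St_{c-c(\omega)+1}\times\omega\times1\times\dots\times1$. In the remaining cases $N\geq4$ and $c\geq c(\omega)+3$. Take $\St_2\times\sigma\times1\times\dots\times1$, where $\sigma$ is a tempered representation of $\GL_2(F)$ with central character $\omega$ and conductor exponent $c-1$.

To see that $\sigma$ exists, recall that $\dim\sigma'[b]=\max(0,b+1-c(\sigma'))$ for generic $\sigma'$ on $\GL_2(F)$. So the trace of $e_{c-1}-2e_{c-2}+e_{c-3}$ is the indicator of the condition $c(\sigma')=c-1$. As $c-3\geq c(\omega)$, the Plancherel measure of this set is a positive multiple of $v_{c-1}-2v_{c-2}+v_{c-3}$, where $v_b:=\#\mathbb P^1(\oo/\pp^b)$ and $v_0:=1$. This is positive because $v_{b+1}\geq2v_b$.
\end{proof}

\begin{remark}
For $N=3$ and $c\geq\max(4,c(\omega)+3)$, the case $m=r\geq1$ occurs only with $u=1$. We may then replace $B$ by $(1-qX)/(1-q)$, which gives
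\[
e_c^*=e_c-e_{c-1}-Re_{c-1}R^\dagger-R^2e_{c-1}R^{\dagger2}-\tfrac q{q-1}R^3e_{c-1}R^{\dagger3}.
\]
\end{remark}

\section{Fourier coefficients}\label{sec:fourier}

We prove Theorem \ref{thm:fourier}. Whittaker functions factor, so we may use bases of pure tensors in cuspidal representations. It then suffices, for any level, to prove \eqref{eq:fourier} for one generic irreducible unitary representation $\pi$ of $G$. Here $\rho_b(\lambda;v)$ is defined from $W_v(\varpi^\lambda)$ as in \S\ref{sec:intro}, and $\Delta_b$ is a sum over an orthonormal basis of $\pi[b]$. For $m\leq0$ the terms with $j\geq1$ vanish and the identity is trivial. So assume $m\geq1$. We must show that the right side of \eqref{eq:fourier} is zero.

\subsection*{Oldforms as an exterior power}
By \cite{Be}, we may normalize the invariant inner product to be that of $L^2(\mathcal N\backslash\GL_n(F),\psi)$. On $\pi[b]$ this gives $\|v\|^2=\sum|\rho_b(\alpha;v)|^2$, summed over partitions $\alpha$ with at most $n$ parts. Absolute convergence in \eqref{eq:fourier} follows by Cauchy--Schwarz; for $b=0$, note that adding $(1,\dots,1)$ to a partition multiplies $|\rho_0|^2$ by $q^{-N}$.

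We use the theory of newforms and oldforms \cite{JPSS81,Ja}, \cite[Thm.~1]{Re} in the following form. For $b\geq c(\pi)$, as $v$ runs over $\pi[b]$, the Rankin--Selberg series $\sum_\alpha\rho_b(\alpha;v)s_\alpha(x_1,\dots,x_n)$ runs over all quotients $f(x_1,\dots,x_n)/\prod_ih(x_i)$ in which $f$ is a symmetric polynomial of degree at most $b-c(\pi)$ in each variable.

In the Hilbert space with orthonormal basis $1,x,x^2,\dots$, consider the subspaces
\[
E_M:=\{f/h:f\in\mathbb C[x],\ \deg f<M\},
\]
familiar from the theory of Bernstein--Szeg\H{o} weights. Multiplication by the Vandermonde determinant identifies $\pi[b]$ isometrically with $\bigwedge^nE_{n+b-c(\pi)}$. Let $\Pi_M$ be the matrix of the orthogonal projector onto $E_M$, extended by zero to negative indices. For $\alpha,\alpha'\in\mathbb Z^k$, put
\[
D_M^k(\alpha,\alpha'):=\det\bigl(\Pi_M(\alpha_i+k-i,\ \alpha'_{i'}+k-i')\bigr)_{1\leq i,i'\leq k}.
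\]
This is the matrix of the projector onto $\bigwedge^kE_M$. Thus
\begin{equation}\label{eq:minor}
\Delta_b(\alpha,\alpha')=D^n_{n+b-c(\pi)}(\alpha,\alpha')
\end{equation}
for partitions with at most $n$ parts.

We need two identities. The first is that, for $j\leq k\leq M$,
\begin{equation}\label{eq:partial}
\sum_{\nu_1\geq\dots\geq\nu_j}D_M^k\bigl((\nu,\alpha),(\nu,\alpha')\bigr)=\binom{M-k+j}{j}D_M^{k-j}(\alpha,\alpha').
\end{equation}
Indeed, the left side is a partial trace over $\bigwedge^j$, which does not depend on the orthonormal basis used. Choose one that extends a basis of $E_M$. Then \eqref{eq:partial} counts the $k$-subsets of an $M$-set that contain a given $(k-j)$-subset.

For the second, let $M\geq r$. Then $1=h/h$ lies in $E_{M+1}$, so $E_{M+1}=\mathbb C\oplus xE_M$ orthogonally. For partitions with at most $k$ parts, where $k\geq1$, this gives
\begin{equation}\label{eq:shift}
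D_{M+1}^k(\alpha,\alpha')=1_{\alpha_k=\alpha_k'=0}\,D_M^{k-1}(\alpha,\alpha')+D_M^k(\alpha-\mathbf1,\alpha'-\mathbf1),
\end{equation}
where $\mathbf1:=(1,\dots,1)$.

\subsection*{Telescoping}
Put $M:=n+m$ and $J:=\min(m,N-l)$. For $0\leq j\leq J$, put $d_j:=D^{n-j}_{M-j}(\lambda,\lambda')$ if $j<N-l$, and $d_j:=0$ if $j=N-l$. Let $\Sigma_j$ be the $j$th term of \eqref{eq:fourier} without its sign. Then $\Sigma_0=d_0$, and the terms with $j>m$ vanish. We claim that
\begin{equation}\label{eq:claim}
\Sigma_j=\binom{m-1}{j}d_j+\binom{m-1}{j-1}d_{j-1}\qquad(1\leq j\leq J).
\end{equation}

Suppose first that $j<c$. A summand of $\Sigma_j$ vanishes unless both $(\nu,\lambda)$ and $(\nu,\lambda')$ have a shifted entry equal to zero and none negative. If $\nu_j+N-j>0$, this requires $\lambda_{N-j}=\lambda'_{N-j}=0$, that is, $j<N-l$. By \eqref{eq:minor} and \eqref{eq:partial}, these $\nu$ contribute $\binom mjd_j$.

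If $\nu_j+N-j=0$, move that shifted entry to the last position in both arguments. The two signs cancel, and these $\nu$ contribute
\[
\binom{m-1}{j-1}D^{N-j}_{M-j}(\lambda-\mathbf1,\lambda'-\mathbf1)=\binom{m-1}{j-1}(d_{j-1}-d_j).
\]
The equality is trivial for $j=N$. For $j<N$ it is \eqref{eq:shift}, which applies because Proposition \ref{prop:spectrum} at level $c-j\geq1$ gives $r\leq M-j$. Adding the two contributions proves \eqref{eq:claim}.

Now suppose $j=c$. Then $\pi$ is unramified and $m=j$. For a spherical unit vector $v$ we have $\rho_0(\alpha;v)=W_v(1)s_\alpha(a_1,\dots,a_N)$, and the sum of $|\rho_0(\alpha;v)|^2$ over partitions with at most $N$ parts is $\kappa_0^{-1}$. By Cauchy's identity, the vector with these coordinates spans $\bigwedge^NE_N$. Hence $\kappa_0\Delta_0=D_N^N$. By \eqref{eq:partial}, $\Sigma_j=D_N^{N-j}(\lambda,\lambda')=d_{j-1}$, which is again \eqref{eq:claim}.

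The right side of \eqref{eq:fourier} therefore telescopes to $(-1)^J\binom{m-1}{J}d_J$. The binomial coefficient vanishes if $J=m$, and $d_J$ vanishes if $J=N-l$. This proves Theorem \ref{thm:fourier}.

\end{document}
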